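# Maximum Likelihood in Misspecified Markov Regime-Switching Models Is Generically Regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distribution theory for misspecified maximum likelihood (ML) usually assumes a unique, interior pseudo-true parameter with a nonsingular Hessian. In regime-switching models these conditions cannot be checked, and they can fail on open sets of data-generating processes. We show that they can be dropped. The model may have any number of regimes, covariate-dependent transitions and any real-analytic parametrization. For all processes outside a closed null set in a nonparametric class, the ML estimator coincides, with probability approaching one, with the ML estimator of a smooth identified submodel whose Hessian is nonsingular. Every subanalytic function of the parameters is then estimated at rate $\sqrt T$ with a normal limit, and so are the endpoints of its range when it is not identified. These statements are exact when the likelihood is initialized by wrapping the sample around. For the usual initialization they hold to first order for the fitted model, and for parameters that satisfy a Hölder condition. The results also hold for every analytic M-estimation problem with independent data.

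## 1 Introduction

Markov regime-switching models (Hamilton, 1989) are fitted far more often than they are believed to be true. The theory behind this practice descends from White (1982). Pouzo, Psaradakis and Sola (2022), henceforth PPS, develop it for models whose transition probabilities depend on covariates. They prove that the ML estimator approaches the set of pseudo-true parameters. To obtain a limit distribution, they take the number of regimes to be correct, and they require this set to be a single interior point with a nonsingular Hessian. Under misspecification, their central limit theorem also requires the fitted predictive density to have finite memory.

The conditions on the pseudo-true set are the main obstacle, because they concern the solution of a nonconvex problem that depends on the unknown data-generating process (DGP). Two fitted regimes may merge, which leaves transition parameters unidentified. A constraint may bind, or the Hessian may degenerate. Such events are known to produce slow rates and non-Gaussian limits (Hansen, 1992; Chen, 1995; Andrews, 1999; Gassiat and Keribin, 2000; Cho and White, 2007). Nor are they rare: in Example 2 the regimes merge for every DGP.

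The main contribution of this paper is to show that, although the conditions may fail, nonstandard asymptotics occur only on a negligible set of DGPs. We assume nothing about identification, interiority, rank or the true number of regimes. For an open, dense and measure-theoretically full set of DGPs, we prove the following.

1. The pseudo-true set is one class of observationally equivalent parameters.
2. With probability approaching one, the estimator lies exactly in a submodel that satisfies all of White's conditions.
3. Every subanalytic functional of the parameters is $\sqrt T$-asymptotically normal, and subsampling gives valid confidence intervals without knowledge of the submodel.
4. The likelihood ratio statistic for nested models, such as $k-1$ against $k$ regimes, either is exactly zero with probability approaching one or grows linearly in $T$.

The exceptional set is not empty. It typically contains the correctly specified, overfitted cases studied in the papers cited above. Our results are pointwise in the DGP, and they require a compact parameter set and a positivity condition on the transitions. They do not nest the results of PPS, which apply to any given DGP that meets their assumptions.

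In related work, Bickel, Ritov and Rydén (1998), Douc, Moulines and Rydén (2004) and Kasahara and Shimotsu (2019) treat correctly specified, regular models. Mevel and Finesso (2004) obtain normality in misspecified hidden Markov models under classical regularity conditions, and Douc and Moulines (2012) obtain consistency for the pseudo-true set. Liu and Shao (2003), Watanabe (2009) and Pham, Le, Rinaldo and Ho (2026) analyze loss of identification when the model contains the truth. Guha, Ho and Nguyen (2021) give posterior rates for misspecified mixtures. To our knowledge, no general normality result without identification conditions is available, even for independent data.

The closest ideas come from optimization. Bolte, Daniilidis and Lewis (2011) and Drusvyatskiy, Ioffe and Lewis (2016) show that generic linear perturbations of a tame problem have an *active manifold*: the objective is smooth along it and sharp across it. Davis, Drusvyatskiy and Jiang (2024) derive normal limits from this structure. We borrow the notion, but their theorems do not apply here. An expected log-likelihood need not be tame. A change of DGP is not a linear tilt in the parameter, and it can never separate equivalent parameters. Sampling noise is also infinite-dimensional. Our uniqueness argument is in the spirit of Cox (2020), and Noetherian ideals are a familiar tool in singular learning theory (Watanabe, 2009). Estimators that stick to a singular set were studied for Fréchet means by Hotz et al. (2013).

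Our argument has three parts. Theorems of Frisch and Malgrange give a finite set of coordinates in which all sample and population likelihoods are Lipschitz. Perturbations of the DGP are then shown to move the population likelihood in each coordinate. Finally, a Lebesgue density argument produces the active manifold.

Section 2 describes the model, the DGPs and the estimators. Section 3 studies the pseudo-true set, and Section 4 gives the distribution theory. Proofs are in the Appendix.

We write $|\cdot|$ for the Euclidean norm and $\mathbf 1$ for a vector of ones. The norm $\|f\|_{N,K}$ is the largest absolute value, on the compact set $K$, of the derivatives of $f$ of order at most $N$. The $\sigma$-field $\mathcal F_t$ is generated by $(X_s)_{s\le t}$, and $E_t$ is the corresponding conditional expectation. "W.p.a.1" means with (inner) probability approaching one. A function is called *subanalytic* if its graph is a bounded subanalytic set (Bierstone and Milman, 1988). This covers functions built from finitely many analytic functions on compact boxes by means of inequalities, case distinctions, maxima and minima.

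## 2 Model and Estimation

### 2.1 Statistical Model

The observations $X_t$ take values in a closed subset $\mathbb X$ of a Euclidean space. A model with $k$ regimes and $p$ lags is specified by $k\times k$ matrices
$$A_t=A_\theta(X_{t-p},\dots,X_t).$$
The $(s,s')$ entry is the joint density of $(S_t=s',X_t)$ given $S_{t-1}=s$ and the past. Put $B_{m,n}=A_{m+1}\cdots A_n$.

**Assumption 1.** (i) $\Theta$ is a nonempty compact subanalytic subset of an open set $U\subset\mathbb R^q$. For each value of the data, the entries of $A_t$ are nonnegative and real-analytic in $\theta\in U$.

(ii) There is an $r\ge1$ such that, for $r\le n<2r$, the entries of $B_{0,n}$ are positive. Every $\theta$-derivative of their logarithms, including order zero, is jointly continuous in $\theta$ and the data. It is also bounded by a polynomial in the data, locally uniformly in $\theta\in U$.

**Example 1** (Covariate-dependent transitions). Let $A_\theta(x,x')_{ss'}=Q_\theta(x,s,s')\,p_\theta(x,s',x')$. Here $Q_\theta$ is logistic or probit, and $p_\theta$ is a Gaussian autoregressive density with positive definite covariance. This is the canonical model of PPS, and Assumption 1 holds with $r=1$. Hamilton's model, in which the density depends on $p$ lagged regimes, is covered by stacking regimes and taking $r=p+1$. We never use the fact that the densities integrate to one, so partial likelihoods are covered too. $\triangle$

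### 2.2 Data-Generating Processes

The DGP need not have regimes. Its conditional density is a bounded tilt, with fading memory, of a reference kernel.

**Assumption 2.** The $\sigma$-finite measure $\mu$ has support $\mathbb X$, and $\kappa(x,y)$ is a positive continuous transition density with respect to $\mu$. There are $\gamma\in(0,1)$, $C<\infty$ and a continuous $V\ge1$, growing faster than every polynomial, such that
$$\int V(y)\kappa(x,y)\,\mu(dy)\le CV(x)^\gamma .$$

Fix $\varrho\in(0,1)$. For a measurable function $h$ of a history $\mathbf x=(\dots,x_{-1},x_0)$, let $\mathrm{var}_n h$ be its largest oscillation over histories that share their last $n$ coordinates. Consider the Banach space with norm
$$\sup|h|+\sup_{n\ge1}\varrho^{-n}\mathrm{var}_nh .$$
Let $\mathbb B$ be any closed subspace that contains the continuous, compactly supported functions of finitely many coordinates. For $h\in\mathbb B$, define
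$$g_h(y\mid\mathbf x)=\frac{e^{h(\mathbf x,y)}\kappa(x_0,y)}{\int e^{h(\mathbf x,y')}\kappa(x_0,y')\,\mu(dy')}.$$

**Lemma 1.** *Under Assumption 2, there is a unique stationary law $P_h$ with conditional density $g_h$. It is ergodic and $\beta$-mixing, with $\beta_n=O(e^{-c\sqrt n})$.*

*Proof.* See Appendix A.3.

Call a closed set $\mathcal N\subset\mathbb B$ **negligible** if the following holds. For every $h_0$ and every dense linear subspace $\mathbb B_0$, there are a neighborhood $O$ of $h_0$ and a finite-dimensional subspace $\mathbb L\subset\mathbb B_0$ such that $\mathcal N\cap O$ is Lebesgue null in every translate of $\mathbb L$.

The complement of a negligible set is open and dense. If $\mathbb B$ is separable, a negligible set is shy in the sense of Hunt, Sauer and Yorke (1992). It then also has probability zero under every nondegenerate Gaussian measure: take $\mathbb B_0$ to be the Cameron–Martin space and apply Fubini's theorem.

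**Remark 1** (Discussion of Assumption 2). If $\mathbb X$ is compact, take $V=1$. The class then contains every process whose conditional density is bounded above and below and forgets the past at a uniform exponential rate. On unbounded spaces, $\kappa$ can be any stable Gaussian first-order vector autoregression, with $V$ the exponential of a suitable norm. It can also be a mixture of such kernels that contract in a common norm. This choice includes the corresponding regime-switching DGPs with transition probabilities bounded away from zero. $\triangle$

### 2.3 Parameter Estimation

The usual log-likelihood is
$$L_T(\theta)=T^{-1}\log(\nu_\theta^\top B_{0,T}\mathbf 1),$$
where the initial distribution $\nu_\theta$ is smooth in $\theta\in U$ and may depend on the presample observations.

We also use a version that needs no initial distribution. Given a word $\omega=(x_1,\dots,x_n)$ in $\mathbb X$, extend it periodically and set
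$$\lambda_\omega(\theta)=n^{-1}\log\operatorname{spr}(A_1\cdots A_n),$$
where $\operatorname{spr}$ is the spectral radius. The product is a primitive matrix, so its Perron root is simple and $\lambda_\omega$ is analytic on $U$. The *wrapped log-likelihood* is
$$L_T^\circ=\lambda_{(X_1,\dots,X_T)}.$$
It is the likelihood obtained when the filter is initialized from the end of the sample, as in circular approximations to Gaussian likelihoods. Let $\hat\Theta_T$ be its set of maximizers on $\Theta$.

**Lemma 2.** *Under Assumptions 1 and 2 and under $P_h$, there is a stationary ergodic sequence $(\ell_t)$ of smooth random functions on $U$ such that, for all $N$ and $K$,*
$$\Big\|TL_T-\sum_{t=1}^T\ell_t\Big\|_{N,K}+\Big\|TL_T^\circ-\sum_{t=1}^T\ell_t\Big\|_{N,K}=O_P(1).$$
*Both criteria converge in probability, in each of these norms, to $M_h=E\ell_0$.*

*Proof.* See Appendix A.3.

Here $\ell_t(\theta)$ is the log predictive density given the infinite past. The pseudo-true set is $\Theta_*=\arg\max_\Theta M_h$, which minimizes the Kullback–Leibler rate.

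Call $\theta$ and $\theta'$ *equivalent* if they have the same wrapped likelihood for every possible sample. Write $[\theta]$ for the equivalence class of $\theta$ in $\Theta$.

## 3 Consistency and the Pseudo-True Set

Choose a finite union $K_0\subset U$ of closed boxes whose interior $\Omega$ contains $\Theta$. Let $\mathcal E$ be the closure in $C^\infty(\Omega)$ of the linear span of the functions $\lambda_\omega$. It contains $L_T^\circ$ and, by Lemma 2, $M_h$. The next result gives the model a finite system of identified coordinates.

**Proposition 1.** *Under Assumption 1, there are finitely many $\phi_j=\lambda_{\omega_j}$, collected in $\Phi=(\phi_1,\dots,\phi_J)$, such that every $f\in\mathcal E$ satisfies*
$$f(\theta)-f(\theta')=\sum_{j=1}^Jg_j(\theta,\theta')\{\phi_j(\theta)-\phi_j(\theta')\}\tag{1}$$
*for some $g_j\in C^\infty(\Omega^2)$. Moreover, there are a constant $C$ and a norm $\|\cdot\|_*=\|\cdot\|_{N,K}$, with $N\ge2$ and $K\subset\Omega$ a neighborhood of $\Theta$, such that*
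$$|f(\theta)-f(\theta')|\le C\|f\|_*\,|\Phi(\theta)-\Phi(\theta')|\qquad(f\in\mathcal E,\ \theta,\theta'\in\Theta).\tag{2}$$

*Proof.* See Appendix A.1.

Thus $\theta$ and $\theta'$ are equivalent exactly when $\Phi(\theta)=\Phi(\theta')$. We now state the main result.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. There is a negligible set $\mathcal N\subset\mathbb B$ with the following property. For every $h\notin\mathcal N$ there are an integer $d\ge0$, an open ball $W\subset\mathbb R^d$ centered at $0$, and an analytic map $\sigma:W\to\Theta$ such that:*

*(a) $\Phi\circ\sigma$ is an embedding, and $\Theta_*=[\sigma(0)]$.*

*(b) The gradient of $M_h\circ\sigma$ vanishes at $0$. The matrix $H=-\nabla^2(M_h\circ\sigma)(0)$ and the long-run covariance matrix $\Xi$ of the score $\nabla(\ell_t\circ\sigma)(0)$ are positive definite.*

*(c) W.p.a.1, $L_T^\circ\circ\sigma$ has a unique maximizer $\hat w_T$ on $W$, and*
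$$\hat\Theta_T=[\sigma(\hat w_T)].$$
*Moreover, $\hat w_T\to0$ in probability.*

*Proof.* See Appendix A.5.

The maximization that defines $\hat\Theta_T$ is over the whole of $\Theta$. The researcher does not need to know $\sigma$ or $d$, and no penalty is used.

It is not true that a generic DGP satisfies the classical conditions in the original model, as the next example shows.

**Example 2** (Regimes that always merge). Let $\mathbb X=[-\tfrac12,\tfrac12]$. Fit two independently drawn regimes with laws $N(m_s,1)$, where $m_s\in[-1,1]$, and with probabilities $\pi_s\in[\tfrac14,\tfrac34]$. Put $m=EX_0$ and $\delta_s=m_s-m$. By Jensen's inequality and Hoeffding's lemma, the gain in expected log-likelihood over $N(m,1)$ is
$$E\log\sum_s\pi_se^{\delta_s(X_0-m)-\delta_s^2/2}\le\log\sum_s\pi_se^{-3\delta_s^2/8}.$$
This is negative unless $\delta_1=\delta_2=0$. So for every DGP, $\Theta_*$ is a segment along which $\pi_1$ is unidentified, and the Hessian is singular. Theorem 1 applies with $d=1$ and with $\sigma$ the one-regime submodel. $\triangle$

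## 4 Asymptotic Distribution Theory

For a subanalytic $\tau:\Theta\to\mathbb R$, put
$$\tau_*=\sup_{\Theta_*}\tau,\qquad\hat\tau_T=\sup_{\hat\Theta_T}\tau .$$
The function $\tau$ need not be continuous. It could be the coefficient of a leading indicator in the regime with the lowest intercept, or the number of distinct regimes. Applying the next theorem to $\tau$ and $-\tau$ covers both endpoints of the range of an unidentified quantity.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, and let $\tau_1,\dots,\tau_n$ be subanalytic. The set $\mathcal N$ and the map $\sigma$ in Theorem 1 can be chosen so that, for every $h\notin\mathcal N$, there are vectors $\Gamma_i\in\mathbb R^d$ with*
$$\sqrt T(\hat\tau_{i,T}-\tau_{i,*})=\Gamma_i^\top H^{-1}T^{-1/2}\sum_{t=1}^T\nabla(\ell_t\circ\sigma)(0)+o_P(1).$$
*These variables converge jointly to a centered normal vector with covariances $\Gamma_i^\top H^{-1}\Xi H^{-1}\Gamma_j$.*

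*For each $i$, either the limiting variance is positive or $\hat\tau_{i,T}=\tau_{i,*}$ w.p.a.1. If $\tau_i$ is constant on $\Theta_*$, then w.p.a.1 it is constant on $\hat\Theta_T$, so any maximizer may be used to estimate it.*

*Proof.* See Appendix A.5.

**Corollary 1.** *Suppose Assumptions 1 and 2 hold. Each of the following statements holds outside a negligible set of DGPs.*

*(a) Let $\Theta_0\subset\Theta$ be nonempty, compact and subanalytic, and put $LR_T=2T(\max_\Theta L_T^\circ-\max_{\Theta_0}L_T^\circ)$. If $\Theta_*$ meets $\Theta_0$, then $LR_T=0$ w.p.a.1. Otherwise $LR_T/T$ converges in probability to a positive constant.*

*(b) Let $\tau$ be subanalytic and $\alpha\in(0,1)$. Let $b\to\infty$ with $b/T\to0$, and let $\hat\tau_{b,t}$ be the estimate computed from $X_{t+1},\dots,X_{t+b}$. Let $c_T$ be the empirical $(1-\alpha)$-quantile of the values $\sqrt b\,|\hat\tau_{b,t}-\hat\tau_T|$. The interval $\hat\tau_T\pm c_T/\sqrt T$ covers $\tau_*$ with probability tending to $1-\alpha$ if the limiting variance is positive, and to $1$ otherwise.*

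*Proof.* See Appendix A.5.

We now turn to the usual likelihood. Let $\tilde\theta_T\in\Theta$ maximize $L_T$ up to an error $o_P(T^{-1})$.

**Theorem 3.** *In the setting of Theorem 2, $\mathcal N$ can be chosen so that, for every $h\notin\mathcal N$,*
$$\Phi(\tilde\theta_T)=\Phi(\sigma(\hat w_T))+o_P(T^{-1/2}).$$
*In particular, $\Phi(\tilde\theta_T)$ is $\sqrt T$-asymptotically normal. Suppose also that, for some $\theta_*\in\Theta_*$ and $C<\infty$,*
$$|\tau_i(\theta)-\tau_i(\theta_*)|^2\le C\,|\Phi(\theta)-\Phi(\theta_*)|\qquad(\theta\in\Theta).\tag{3}$$
*Then $\tau_i(\tilde\theta_T)=\hat\tau_{i,T}+o_P(T^{-1/2})$.*

*Proof.* See Appendix A.5.

**Remark 2** (Discussion of condition (3)). The condition concerns the model at $\theta_*$ and does not otherwise involve the DGP. It is a Hölder condition of order $1/2$, of the kind that gives the rate $T^{-1/4}$ in correctly specified overfitted mixtures (Chen, 1995).

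For a sufficient condition, suppose that the model at $\theta_*$ generates a stationary ergodic process on $\mathbb X$ that is admissible in the sense of Appendix A.3. The proof of Lemma 2 shows that the limiting criterion under this process lies in $\mathcal E$. By (2), the Kullback–Leibler rate $\mathrm{KL}(\theta_*,\theta)$ is then at most a constant times $|\Phi(\theta)-\Phi(\theta_*)|$. So (3) holds whenever $|\tau_i(\theta)-\tau_i(\theta_*)|^2\le C\,\mathrm{KL}(\theta_*,\theta)$. $\triangle$

The usual likelihood does need some such condition.

**Example 3** (An end effect). Fit a bivariate Gaussian random walk with identity covariance and drift $b(\theta)=(1+\theta^4)(\cos\theta,\sin\theta)$, where $|\theta|\le1$. Up to terms free of $\theta$,
$$TL_T=b(\theta)^\top(X_T-X_0)-\tfrac T2(1+\theta^4)^2 .$$
For every DGP, $\hat\Theta_T=\Theta_*=\{0\}$. In contrast, the exact maximizer of $L_T$ satisfies $T^{1/3}\tilde\theta_T=\{(X_{T,2}-X_{0,2})/4\}^{1/3}+o_P(1)$. Wrapping removes an end effect that would otherwise dominate. $\triangle$

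With independent data there are no end effects, and we obtain a generic form of White's theorem.

**Theorem 4.** *Let $X_t$ be i.i.d. on any measurable space, with law proportional to $e^h\mu$. Here $\mu$ is a probability measure, and $h$ ranges over a closed subspace $\mathbb B\subset L^\infty(\mu)$ that is dense in $L^2(\mu)$. Let $\Theta\subset U$ be nonempty, compact and subanalytic. Let $m(\theta,x)$ be measurable in $x$ and analytic in $\theta\in U$, with $\int\|m(\cdot,x)\|_{N,K}^2\,\mu(dx)<\infty$ for all $N$ and $K$.*

*Then Theorems 1 and 2 and Corollary 1 hold with $\ell_t=m(\cdot,X_t)$ and $L_T^\circ=T^{-1}\sum_t\ell_t$. Two parameters are equivalent when their criteria agree $\mu$-almost everywhere.*

*Proof.* See Appendix A.5.

Subject to the moment condition, this covers finite mixtures, factor models and neural networks with analytic activations, however overparametrized they are.

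## A Appendix: Proofs

### A.1 Finite-Dimensional Reduction

We use two classical theorems.

- **Frisch (1967, Théorème I.9).** The ring of germs of real-analytic functions along a compact semianalytic subset of $\mathbb R^n$ is Noetherian.
- **Malgrange (1966, Chapter VI, Theorem 1.1).** For $D\subset\mathbb R^n$ open, an ideal of $C^\infty(D)$ generated by finitely many real-analytic functions is closed.

*Proof of Proposition 1.* Consider the ideal generated by all the functions $\lambda_\omega(\theta)-\lambda_\omega(\theta')$ in the ring of germs along $K_0\times K_0$. By Frisch's theorem, finitely many of these functions generate it. This gives (1) for every $f=\lambda_\omega$, and hence for their linear span.

The ideal $I\subset C^\infty(\Omega^2)$ with the same generators is closed by Malgrange's theorem. So (1) extends to $\mathcal E$.

The map $(g_j)\mapsto\sum_jg_j\{\phi_j(\theta)-\phi_j(\theta')\}$ is a continuous linear surjection from $C^\infty(\Omega^2)^J$ onto the Fréchet space $I$. It is therefore open. The image of $\{g:\sup_{\Theta^2}|g|<1\}$ thus contains a ball of $I$ for one of the seminorms that define the topology. By homogeneity, this gives (2). ∎

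### A.2 Generic Maximizers

Put $Z=\Phi(\Theta)$. By (2), each $f\in\mathcal E$ equals $\bar f\circ\Phi$ on $\Theta$, where $\bar f:Z\to\mathbb R$ has Lipschitz constant at most $C\|f\|_*$.

"Definable" means globally subanalytic. We use the following facts (van den Dries and Miller, 1996; van den Dries, 1998, Chapters 3, 4 and 9).

- Sets and functions defined by first-order formulas from definable ones are definable. Taking the closure does not raise the dimension.
- A definable set is a finite union of disjoint connected analytic submanifolds, called cells. They can be chosen so that finitely many given definable functions are analytic on each cell.
- (Hardt.) Given a continuous definable map and a definable subset of its domain, the target has a finite definable partition over each piece of which the map and the subset are simultaneously topologically trivial.

For a definable analytic submanifold $\Sigma\subset Z$, let $N_\Sigma$ be the set of pairs $(\xi,s)$, with $\xi=(z,\theta,\theta',u)$, such that
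$$\theta,\theta'\in\Theta,\quad z=\Phi(\theta')\in\Sigma,\quad\Phi(\theta)=z+su,\quad s>0,\quad|u|=1,\quad u\perp T_z\Sigma .$$
Let $N_\Sigma^0$ be the set of $\xi$ such that $z\in\Sigma$ and $(\xi,0)$ lies in the closure of $N_\Sigma$. Both sets are definable.

**Lemma 3.** *Given finitely many definable functions on $Z$, there is a finite partition of $Z$ into definable analytic submanifolds, called strata, such that each stratum $\Sigma$ has the following properties.*

*(P1) On $\Sigma$, each given function is analytic, and it either is constant or has a nowhere vanishing differential.*

*(P2) An analytic local section of $\Theta\cap\Phi^{-1}(\Sigma)\to\Sigma$ passes through every point of this set. The same is true of $N_\Sigma^0\to\Sigma$.*

*(P3) If $\xi\in N_\Sigma^0$ lies over $z$, then $(\xi,0)$ is a limit of points of $N_\Sigma$ that lie over the same $z$.*

*Proof.* Decompose $Z$ into cells on which the given functions are analytic, and take a cell $\Sigma$ of maximal dimension. We show that each property fails only over a definable subset of $\Sigma$ of smaller dimension.

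For (P1), the critical set of a nonconstant analytic function on a connected manifold is nowhere dense.

For (P2), decompose the two total spaces into cells. By Sard's theorem, the critical values of the projection on these cells form a definable null set. Over any other value, the projection is a submersion on each cell, so it has a local section through each point.

For (P3), apply Hardt's theorem to the closure of $N_\Sigma$ over $\Sigma$, with $N_\Sigma$ as the distinguished subset. Over an open subset of $\Sigma$ on which the pair is trivial, $N_\Sigma$ is dense in its closure. It is therefore dense in each fiber.

Remove the closures of the exceptional subsets from $\Sigma$. All three properties pass to the remaining open subset. Do this for each cell of maximal dimension. What is left of $Z$ has smaller dimension, and we conclude by induction. ∎

Fix such a partition. By (P2), $\bar f$ is smooth on each stratum for every $f\in\mathcal E$. Call $f\in\mathcal E$ **regular** if the following conditions hold.

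- **(R1)** $\bar f$ has a unique maximizer $z$ on $Z$. Let $\Sigma$ be its stratum.
- **(R2)** The Hessian of $\bar f|_\Sigma$ at $z$ is negative definite.
- **(R3)** For some $c>0$ and all $y\in Z$ near $z$, we have $\bar f(y)\le\bar f(\pi y)-c|y-\pi y|$. Here $\pi$ is the nearest-point projection onto $\Sigma$, which is defined near $z$.

**Lemma 4.** *Let $f$ be regular. If $f'\in\mathcal E$ and $\|f'-f\|_*$ is small enough, then $f'$ is regular and its maximizer $z'$ lies in $\Sigma$. Moreover, $z'\to z$ as $\|f'-f\|_*\to0$. There are a fixed $c'>0$ and a fixed neighborhood of $z$ in $Z$ on which*
$$\bar f'(z')-\bar f'(y)\ge c'\{|y-\pi y|+|\pi y-z'|^2\}.\tag{4}$$

*Proof.* By (R1) and compactness, all maximizers of $\bar f'$ approach $z$. By (2), the Lipschitz constant of $\bar f'-\bar f$ is eventually below $c/2$. Then (R3) holds for $f'$ with constant $c/2$, and every maximizer lies in $\Sigma$.

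Parametrize $\Sigma$ near $z$ by $\Phi\circ\sigma$, where $\sigma$ is a section from (P2) composed with a chart. Since $f'\circ\sigma$ is $C^2$-close to $f\circ\sigma$, it is uniformly strongly concave on a fixed ball. This gives uniqueness, (R2) and (4). ∎

**Proposition 2.** *Let $h\mapsto M_h\in\mathcal E$ be continuously differentiable on a Banach space $\mathbb B$ for every norm $\|\cdot\|_{N,K}$ with $K\subset\Omega$. Suppose that*
$$\phi_j-M_h\text{ lies in the }\|\cdot\|_*\text{-closure of }\{DM_hv:v\in\mathbb B\}\quad\text{for all }h\text{ and }j.\tag{5}$$
*Then $\mathcal N=\{h:M_h\text{ is not regular}\}$ is negligible.*

*Proof.* The set is closed by Lemma 4. Fix $h_0$ and a dense subspace $\mathbb B_0$. By (5), we can choose $v_j\in\mathbb B_0$ such that $M_{h_0}+DM_{h_0}v_j$ is as close to $\phi_j$ as we wish. For $h$ near $h_0$ and $a\in\mathbb R^J$ near $0$, put
$$f_a=\Big(1+\sum_ja_j\Big)M_{h+\sum_ja_jv_j}.$$
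A positive factor does not affect regularity. So it suffices to show, for each such $h$, that $f_a$ is regular for almost every small $a$. We can then take $\mathbb L=\operatorname{span}(v_j)$.

The derivatives $\partial_{a_j}f_a$ belong to $\mathcal E$ and are close to $\phi_j$. Let $\Psi_a:Z\to\mathbb R^J$ be the map that they induce on $Z$. By (2), we may arrange that
$$\Psi_a-\mathrm{id}\ \text{ has Lipschitz constant at most }\tfrac14.\tag{6}$$

*Step 1: (R1).* The function $a\mapsto\max_Z\bar f_a$ is locally Lipschitz, hence differentiable almost everywhere. At a point of differentiability, its gradient equals $\Psi_a(z)$ for every maximizer $z$. By (6), $\Psi_a$ is injective, so the maximizer is unique.

*Step 2: (R2).* In a chart $w$ of a stratum, let $G(a,w)=\nabla_w\bar f_a$. This map is $C^1$. Its derivative in $a$ is the transpose of the derivative of $\Psi_a$ in $w$, so it is surjective by (6). Hence $\{G=0\}$ is a $C^1$ manifold of dimension $J$.

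The projection of this manifold to $a$ is singular exactly where $\partial_wG$ is singular. By Sard's theorem for $C^1$ maps between manifolds of equal dimension, its critical values form a null set. Countably many charts cover the strata. So for almost every $a$, all critical points on all strata are nondegenerate.

*Step 3: (R3).* For $\xi=(z,\theta,\theta',u)\in N_\Sigma^0$ and $f\in\mathcal E$, use (1) to define
$$\partial_\xi f=\sum_jg_j(\theta,\theta')u_j .$$
This is the limit of $\{f(\theta_n)-f(\theta_n')\}/s_n$ along any sequence in $N_\Sigma$ that tends to $(\xi,0)$. So it does not depend on the choice of the $g_j$, and it is linear in $f$. It is bounded by the Lipschitz constant of $\bar f$, and $\partial_\xi\phi_j=u_j$. For fixed $f$, it is smooth along any analytic section of $N_\Sigma^0$.

Let $\mathcal A$ be the set of $a$ for which (R1) and (R2) hold with the maximizer in a given stratum $\Sigma$. By (P3) and maximality,
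$$\partial_\xi f_a\le0\quad\text{if }a\in\mathcal A\text{ and }\xi\in N_\Sigma^0\text{ lies over the maximizer of }\bar f_a.\tag{7}$$

Suppose that (R3) fails at some $a\in\mathcal A$, with maximizer $z$. Then there are $y_n\to z$ in $Z$ with $\bar f_a(y_n)>\bar f_a(\pi y_n)-|y_n-\pi y_n|/n$. Lift $y_n$ and $\pi y_n$ to $\Theta$, and pass to a subsequence. This gives $\xi=(z,\theta,\theta',u)\in N_\Sigma^0$ with $\partial_\xi f_a\ge0$. By (7), $\partial_\xi f_a=0$.

Let $\xi(\cdot)$ be a local section through $\xi$. By (R2) and the implicit function theorem, $\bar f_{a'}|_\Sigma$ has a locally unique critical point $z(a')$, which is $C^1$ in $a'$. For $a'\in\mathcal A$ near $a$, this point is the maximizer. Define
$$\psi(a')=\partial_{\xi(z(a'))}f_{a'} .$$
Then $\psi(a)=0$, and $\psi\le0$ on $\mathcal A$ near $a$ by (7).

Write $f_{a'}=f_a+\sum_j(a_j'-a_j)\partial_{a_j}f_a+o(|a'-a|)$, where the remainder is measured in $\|\cdot\|_*$. This shows that $\psi$ is differentiable at $a$. It also shows that, for every $b$ with $Dz(a)b=0$,
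$$D\psi(a)b=b^\top\eta,\qquad\text{where }\eta=(\partial_\xi\partial_{a_j}f_a)_{j\le J}.$$

By (6), $|\eta-u|\le\frac14$ and $|D\Psi_a(z)t-t|\le\frac14|t|$ for $t\in T_z\Sigma$. If $\eta=D\Psi_a(z)t$ for such a $t$, then $u\perp t$ would give $(1+|t|^2)^{1/2}\le\frac14(1+|t|)$, which is impossible. So the component $b$ of $\eta$ orthogonal to $D\Psi_a(z)T_z\Sigma$ is nonzero. For this $b$ we have $\partial_aG\,b=0$, and hence $Dz(a)b=0$. It follows that $D\psi(a)b=|b|^2>0$.

Thus, near $a$, the set $\mathcal A$ lies in $\{\psi\le0\}$, where $\psi$ vanishes at $a$ and has a nonzero differential there. The upper Lebesgue density of $\mathcal A$ at $a$ is therefore at most $\frac12$. By the Lebesgue density theorem, such points of $\mathcal A$ form a null set. There are finitely many strata, so the proof is complete. ∎

### A.3 Mixing and Forgetting

Constants may change from line to line. Those that involve $h$ are uniform on balls of radius $R$ in $\mathbb B$. Since $e^{-2R}\kappa\le g_h\le e^{2R}\kappa$, any process that moves according to $g_h$ satisfies
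$$E_tV(X_{t+1})\le CV(X_t)^\gamma\le\tfrac12V(X_t)+C'.\tag{8}$$

*Proof of Lemma 1.* We show that, from any two histories $\mathbf x$ and $\mathbf x'$, the laws of $(X_t)_{t\ge n}$ satisfy
$$d_{TV}\le C\{V(x_0)+V(x_0')\}e^{-c\sqrt n}.\tag{9}$$

Couple the two processes maximally at every step. If the last $j\ge1$ values agree, the next values agree with probability at least $e^{-2R\varrho^j}$. Put $Y_t=V(X_t)+V(X_t')$. If $Y_t\le2+8C'$, the next values agree with probability bounded below, because $\kappa$ is positive and continuous. In that case all future values agree with probability at least some $\epsilon>0$.

Consider $m$ consecutive windows of length $2m$. By (8), the probability that some window starts with $Y>2^m$ is at most $Cm2^{-m}Y_0$. A window that starts with $Y\le2^m$ has $Y\le2+8C'$ at its midpoint with conditional probability at least $\frac12$. It therefore ends with $m$ agreements with conditional probability at least $\epsilon/2$. After the first window that does so, a later disagreement has probability at most $C\varrho^m$. Hence a disagreement after time $2m^2$ has probability at most
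$$Cm2^{-m}Y_0+(1-\epsilon/2)^m+C\varrho^m .$$
This proves (9).

By (8) and (9), the shifted laws from a fixed history are Cauchy in total variation. Their limit is stationary and has $EV(X_0)\le2C'$. Its conditional density is $g_h$, because $g_h$ is uniformly approximated in ratio by kernels with finite memory. Uniqueness, mixing and ergodicity follow from (9). ∎

Call a process $(X_t)_{t\in\mathbb Z}$ **admissible** if, for some $C_0\ge1$ and all $t$,
$$E_tV(X_{t+1})\le C_0V(X_t)^\gamma,\qquad EV(X_t)\le C_0 .$$
Stationarity is not required. Each $P_h$ is admissible, and so is each deterministic periodic sequence.

Fix any $N$ and $K$, and write $\|\cdot\|$ for $\|\cdot\|_{N,K}$. For $m>r$, put
$$\ell_t^{(m)}=\log(\mathbf 1^\top B_{t-m,t}\mathbf 1)-\log(\mathbf 1^\top B_{t-m,t-1}\mathbf 1).$$

**Lemma 5.** *For an admissible process and every $s<\infty$, the following hold, with constants that depend on the process only through $C_0$.*

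*(a) The $L^s$ norms of $\|\ell_t^{(m)}\|$ are bounded. There is a limit $\ell_t$ such that $\|\ell_t-\ell_t^{(m)}\|$ has $L^s$ norm at most $Ce^{-cm}$.*

*(b) The $L^s$ norms of $\|\log(B_{m,n})_{ij}-\sum_{t=m+1}^n\ell_t\|$ are bounded uniformly over $n-m\ge r$.*

*Proof.* For a positive matrix $B$, let
$$\delta(B)=\max\log\frac{B_{ij}B_{i'j'}}{B_{ij'}B_{i'j}} .$$
A *cross ratio* of $B$ is a quantity
$$\log\frac{(a^\top Bb)(a'^\top Bb')}{(a^\top Bb')(a'^\top Bb)},$$
where the four vectors are nonnegative and nonzero. Its absolute value is at most $\delta(B)$.

Birkhoff's inequality states that $\delta(BB')\le\delta(B)\tanh(\delta(B')/4)$ for positive $B'$. Also $\delta(BA)\le\delta(B)$ if $A\ge0$ has no zero column (Seneta, 1981, Chapter 3). By Assumption 1(ii), no $A_t$ has a zero row or column.

Let $l=n-m\ge r$. Admissibility gives
$$E\prod_{t=m+1}^n\frac{V(X_t)}{C_0V(X_{t-1})^\gamma}\le1 .$$
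Apply Markov's inequality to this product and to $V(X_m)$. Outside an event of probability $Ce^{-l}$, we obtain $\sum_{t=m+1}^n\log V(X_t)\le Cl$. For large $l$, at least half of the consecutive blocks of $r$ factors in $B_{m,n}$ then involve only observations in a fixed compact set. Each such block contracts by a fixed factor below one, uniformly for $\theta$ in a compact set $K'$. In all cases $\delta(B_{m,n})\le\delta(B_{m,m+r})$, and the latter has bounded moments. Therefore
$$\sup_{K'}\delta(B_{m,n})\ \text{ has }L^s\text{ norm at most }Ce^{-cl}.\tag{10}$$

Next, split $B_{m,n}$ into blocks with lengths in $[r,2r)$. For nonzero $0$–$1$ vectors $e$ and $e'$, the quantity $e^\top B_{m,n}e'$ is a sum of at most $k^{l+1}$ exponentials of sums of logarithms of block entries. Derivatives of the logarithm of such a sum are polynomials in weighted averages of derivatives of the exponents. So Assumption 1(ii) gives
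$$\|\log(e^\top B_{m,n}e')\|_{2N,K'}\le C\Big(\sum_{t=m+1-p}^n(1+|X_t|)\Big)^{C}.\tag{11}$$

Take $K'$ to be a compact neighborhood of $K$. The Landau–Kolmogorov inequality states that $\|f\|_{N,K}^2\le C\|f\|_{0,K'}\|f\|_{2N,K'}$. Consider a cross ratio of $B_{m,n}$ that is a signed sum of four terms of the form (11), each with at most $l+2$ factors. By (10) and (11), its norm $\|\cdot\|$ is $O(e^{-cl})$ in $L^s$. All cross ratios below are of this kind.

The difference $\ell_t^{(m+1)}-\ell_t^{(m)}$ is a cross ratio of $B_{t-m,t-1}$. This proves (a).

For (b), let $e_i$ be the $i$-th coordinate vector. For $t>m+r$, the expression
$$\log(e_i^\top B_{m,t}\mathbf 1)-\log(e_i^\top B_{m,t-1}\mathbf 1)-\ell_t^{(t-m)}$$
is a cross ratio of $B_{m,t-1}$. Summing over $t$ and using (a) gives (b) with $e_i^\top B_{m,n}\mathbf 1$ in place of $(B_{m,n})_{ij}$.

To finish, put $\zeta_l=\log(\mathbf 1^\top B_{n-l,n}e_j/\mathbf 1^\top B_{n-l,n}\mathbf 1)$. The quantity $\log\{(B_{m,n})_{ij}/e_i^\top B_{m,n}\mathbf 1\}$ differs from $\zeta_{n-m}$ by a cross ratio of $B_{m,n}$. The increment $\zeta_{l+1}-\zeta_l$ is a cross ratio of $B_{n-l,n}$, and $\zeta_r$ is controlled by (11). Summing proves (b). ∎

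*Proof of Lemma 2.* By Lemma 5(b), $B_{0,T}$ is $\exp(\sum_{t\le T}\ell_t)$ times a positive matrix whose log-entries are $O_P(1)$ in $\|\cdot\|$. This gives the claim for $L_T$.

The wrapped product equals $\tilde BB_{n_0,T}$, where $n_0=\max(r,p)$ and $\tilde B$ is the product of the first $n_0$ wrapped factors. The log-entries of $\tilde B$ are $O_P(1)$ by (11). So the wrapped product has the same form as $B_{0,T}$. The Perron root is homogeneous, and its logarithm is a smooth function of the log-entries of a positive matrix. This gives the claim for $L_T^\circ$.

Convergence to $M_h$ follows from the ergodic theorem, applied to each derivative in the separable Banach space $C(K)$. ∎

### A.4 Perturbations of the Data-Generating Process

We repeatedly use the inequality
$$\Big\|\int Y\,d(P-P')\Big\|^2\le2\,d_{TV}(P,P')\int\|Y\|^2\,d(P+P').\tag{12}$$

Work under $P_h$. Replace $\ell_j$ by $\ell_j^{(\lfloor j/2\rfloor)}$, and apply (9), (12) and Lemma 5(a). This shows that
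$$\|E_0\ell_j-M_h\|\ \text{ has }L^2\text{ norm }O(e^{-c\sqrt j}).\tag{13}$$
Following Gordin (1969), define
$$\Delta_t=\sum_{j\ge t}(E_t-E_{t-1})\ell_j .$$
By (13), this is a stationary ergodic martingale difference sequence with $E\|\Delta_0\|^2<\infty$, and
$$\Big\|\sum_{t=1}^T(\ell_t-M_h-\Delta_t)\Big\|=O_{L^2}(1).\tag{14}$$

**Lemma 6.** *The map $h\mapsto M_h$ is continuously differentiable in $\|\cdot\|$. Its derivative is $DM_hv=E[\Delta_0v_0]$, where $v_t=v(\dots,X_{t-1},X_t)$.*

*Proof.* Fix $h$. Draw the history up to time $0$ from $P_h$, and continue it with $g_{h'}$. This process is admissible, uniformly for $h'$ in a ball. Let $F_n(h')$ be the expectation of $\ell_{2n}^{(n)}$ under it. By (9), (12) and Lemma 5(a),
$$\|F_n(h')-M_{h'}\|\le Ce^{-c\sqrt n}.$$

The first two derivatives of $\log g_{h'}$ in $h'$ are uniformly bounded. Hence $F_n$ is smooth, and its second derivative is $O(n^2)$. Apply Taylor's formula with step $\epsilon$ to $F_{n+1}-F_n$. On a smaller ball, its derivative is bounded by $C(\epsilon^{-1}e^{-c\sqrt n}+\epsilon n^2)$. For $\epsilon=e^{-c\sqrt n/2}$ this is summable in $n$. So $M$ is $C^1$, and $DM=\lim DF_n$.

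At $h'=h$, stationarity gives
$$DF_n(h)v=\sum_{j=0}^{2n-1}E[\ell_j^{(n)}(v_0-E_{-1}v_0)].$$
By Lemma 5(a) and (13), this converges to $E[\Delta_0v_0]$. ∎

**Lemma 7.** *For every $h$ and every word $\omega$, the function $\lambda_\omega-M_h$ lies in the $\|\cdot\|$-closure $\mathcal T$ of $\{DM_hv:v\in\mathbb B\}$.*

*Proof.* The idea is to make long repetitions of $\omega$ slightly more frequent.

The space $\mathbb B$ is dense in $L^2(\mathcal F_0,P_h)$. By Lemma 6, $\mathcal T$ therefore contains $E[\Delta_0Y]$ for every $Y\in L^2(\mathcal F_0,P_h)$. Now let $Y$ be bounded and $\mathcal F_n$-measurable. Apply this fact to the shifts of $(E_t-E_{t-1})Y$ for $1\le t\le n$, and add the results. We obtain
$$\sum_{j\ge1}E[(\ell_j-M_h)(Y-E_0Y)]\in\mathcal T.\tag{15}$$

Let $(x_t)$ be the periodic extension of $\omega$. For $\eta\in(0,1]$, let $\mathcal C$ be the event that $|X_t-x_t|<\eta$ for $1\le t\le n$. Let $\chi$ be the indicator that $X_0$ lies in a fixed compact set of positive probability, divided by that probability. Take
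$$Y=\chi\,\frac{1_{\mathcal C}}{P_h(\mathcal C\mid\mathcal F_0)} .$$
This variable is bounded, because $\kappa$ is positive and continuous and $\mu$ has full support. Also $E_0Y=\chi$. By (13), the contribution of $E_0Y$ to (15) is $O(1)$.

Let $\tilde P=Y\cdot P_h$. Without the factor $\chi$, this law is admissible uniformly in $n$ and $\eta$. Indeed, it agrees with $P_h$ up to time $0$, stays in a fixed compact set at times $1,\dots,n$, and follows $g_h$ afterwards. Since $\chi$ is bounded, the estimates of Lemma 5(a) hold under $\tilde P$, uniformly in $n$ and $\eta$.

Under $\tilde P$, the variable $V(X_n)$ is bounded. The argument for (13) thus gives
$$\sum_{j>n}\|\tilde E\ell_j-M_h\|=O(1).$$

For $m+p\le j\le n$, the function $\ell_j^{(m)}$ involves only observations within distance $\eta$ of the periodic sequence. So $\tilde E\ell_j$ differs from the value of $\ell_j$ on that sequence by at most $Ce^{-cm}+\epsilon_m(\eta)$, where $\epsilon_m(\eta)\to0$ as $\eta\to0$. On the periodic sequence, the mean of $\ell_j$ over one period is $\lambda_\omega$, by Lemma 5(b) and the spectral radius formula.

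Divide (15) by $n$ and let $n\to\infty$. The distance from $\lambda_\omega-M_h$ to $\mathcal T$ is at most $Ce^{-cm}+\epsilon_m(\eta)$. Let $\eta\to0$, and then $m\to\infty$. ∎

### A.5 Proofs of the Main Results

For each $\tau=\tau_i$, let $\tau^+(z)$ and $\tau^-(z)$ be its supremum and infimum over $\Theta\cap\Phi^{-1}(z)$. Let $c_\tau(z)\in[0,\infty]$ be the smallest constant such that
$$|\tau(\theta)-\tau^+(z)|^2\le c_\tau(z)\,|\Phi(\theta)-z|\qquad(\theta\in\Theta),$$
with $c_\tau(z)=\infty$ if there is none. Apply Lemma 3 to the definable functions $\tau^+$, $1\{\tau^+=\tau^-\}$ and $1/(1+c_\tau)$.

By Lemmas 6 and 7 and Proposition 2, $M_h$ is regular outside a negligible set $\mathcal N$. Fix $h\notin\mathcal N$. Let $z_*\in\Sigma$ be the maximizer of $\bar M_h$, and put $d=\dim\Sigma$. Take $\sigma$ and $W$ as in the proof of Lemma 4, with $\Phi(\sigma(0))=z_*$.

*Proof of Theorem 1.* Part (a) and the statements about the gradient and $H$ follow from (R1) and (R2).

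We have $L_T^\circ\in\mathcal E$, and $\|L_T^\circ-M_h\|_*\to0$ in probability. So Lemma 4 gives (c).

By (14), $\Xi$ is the covariance matrix of $\nabla(\Delta_0\circ\sigma)(0)$. Suppose that $u^\top\Xi u=0$. By Lemma 6, every function $(DM_hv)\circ\sigma$ then has zero derivative at $0$ in the direction $u$. The same is true of $M_h\circ\sigma$. By Lemma 7, it is therefore true of every $\phi_j\circ\sigma$. Since $\Phi\circ\sigma$ is an immersion, $u=0$. ∎

*Proof of Theorem 2.* Expand the first-order condition for $\hat w_T$, and use Lemma 2, (14) and the central limit theorem for stationary ergodic martingale differences. This gives
$$\sqrt T\,\hat w_T=H^{-1}T^{-1/2}\sum_{t=1}^T\nabla(\ell_t\circ\sigma)(0)+o_P(1)\ \Rightarrow\ N(0,H^{-1}\Xi H^{-1}).$$

By Theorem 1(c), $\hat\tau_{i,T}=\tau_i^+(\Phi(\sigma(\hat w_T)))$ w.p.a.1. The function $\tau_i^+\circ\Phi\circ\sigma$ is analytic by (P1). Let $\Gamma_i$ be its gradient at $0$, and apply the delta method.

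If $\Gamma_i\ne0$, the limiting variance is positive. If $\Gamma_i=0$, then $\tau_i^+$ is constant on $\Sigma$ by (P1). The last assertion holds because $1\{\tau_i^+=\tau_i^-\}$ is constant on $\Sigma$. ∎

*Proof of Corollary 1.* For (a), apply Theorem 2 to the indicator of $\Theta_0$. If $\Theta_*$ meets $\Theta_0$, then $\tau_*=1$. Since $\hat\tau_T\in\{0,1\}$, we get $\hat\tau_T=1$ w.p.a.1, which means that $LR_T=0$. The other case follows from uniform convergence and compactness.

For (b), suppose first that the variance is positive. For a stationary strongly mixing sequence, subsampling consistently estimates any continuous limit law of $\sqrt T(\hat\tau_T-\tau_*)$ when $b\to\infty$ and $b/T\to0$ (Politis and Romano, 1994). This gives the claim. If the variance is zero, the center of the interval equals $\tau_*$ w.p.a.1. ∎

*Proof of Theorem 3.* Write $L_T=L_T^\circ+R_T/T$, where $\|R_T\|_*=O_P(1)$ by Lemma 2. Put $y=\Phi(\tilde\theta_T)$ and $\hat z=\Phi(\sigma(\hat w_T))$. By uniform convergence, the distance from $\tilde\theta_T$ to $\Theta_*$ is $o_P(1)$.

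The set $\Theta_*$ is compact, and a local section passes through each of its points. So every point of $\Theta_*$ is uniformly close to the fiber over $z$ when $z\in\Sigma$ is close to $z_*$. Hence there is a $\hat\theta\in\hat\Theta_T$ with $|\hat\theta-\tilde\theta_T|=o_P(1)$. By (4), w.p.a.1,
$$c'\{|y-\pi y|+|\pi y-\hat z|^2\}\le L_T^\circ(\hat\theta)-L_T^\circ(\tilde\theta_T)\le\frac{|R_T(\tilde\theta_T)-R_T(\hat\theta)|}{T}+o_P(T^{-1})=o_P(T^{-1}).$$
Thus $|y-\pi y|=o_P(T^{-1})$ and $|\pi y-\hat z|=o_P(T^{-1/2})$. This proves the first claim.

Under (3), $c_{\tau_i}(z_*)$ is finite. By (P1), $c_{\tau_i}$ is bounded near $z_*$ in $\Sigma$. Therefore
$$|\tau_i(\tilde\theta_T)-\tau_i^+(\pi y)|^2\le C|y-\pi y|=o_P(T^{-1}).$$
Since $\tau_i^+$ is smooth on $\Sigma$, we also have $\tau_i^+(\pi y)=\tau_i^+(\hat z)+o_P(T^{-1/2})$. ∎

*Proof of Theorem 4.* View $m(\cdot,X_0)$ as a random element of the separable Fréchet space $C^\infty(U)$. After discarding a null set, we may assume that every $m(\cdot,x)$ lies in the support of its law. This support does not depend on $h$.

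Use the functions $m(\cdot,x)$ in place of the $\lambda_\omega$. Appendices A.1 and A.2 used only that these functions are analytic on $U$, so they apply unchanged. The law of large numbers gives $M_h\in\mathcal E$ and $\|L_T^\circ-M_h\|_*\to0$.

Direct differentiation shows that $M_h$ is $C^1$ in $h$, with $DM_hv=E[\Delta_0v(X_0)]$ and $\Delta_t=\ell_t-M_h$. By density, the closure of the range of $DM_h$ contains these expectations for all $v\in L^2(\mu)$. Take $v$ to be the normalized indicator of the event $\|m(\cdot,X_0)-m(\cdot,x)\|_*<\epsilon$, and let $\epsilon\to0$. This proves (5). The proofs of Theorems 1 and 2 and Corollary 1 now apply without change. ∎
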